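\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\co}{\overline{\mathrm{co}}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}
\title{Inaccuracy rates for distributed inference over random networks without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

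\begin{abstract}
We study large deviations of consensus+innovations inference over i.i.d.\ random networks without assuming that the observations have a finite moment generating function. The network may be directed and the nodes may have different observation laws. If all links can fail at once, or if the nodes are identical and the given node can be isolated, its state satisfies Cram\'er's theorem for every observation law, with a rate function that we identify. On other networks, finitely many very large observations can change the rate. We find the resulting rate function and, for identical nodes, a necessary and sufficient tail condition for the large deviations principle to hold on all networks. This analysis covers all scalar laws and all vectors of log-likelihood ratios. As an application, we show that the error exponent of social learning can stay bounded as the number of nodes grows, even on a static connected network.
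\end{abstract}

\section{Introduction}

Large deviations theory measures an inference procedure by the exponential rate at which its errors become unlikely. For the sample mean of i.i.d.\ vectors in $\R^d$, Cram\'er's theorem expresses these rates through the conjugate $I$ of the log-moment generating function $\Lambda$. It needs no hypothesis on the law: the weak large deviations principle (LDP) always holds, and the full LDP holds if $d=1$ or if $\Lambda$ is finite near the origin \cite{BZ,DZ}. We ask what remains of this theorem when the mean is computed by $N$ nodes that average their states over a random network.

For consensus+innovations algorithms, error exponents over random networks were bounded in \cite{NonGauss}. Rate functions for static directed networks were found in \cite{Directed} and, for social learning, in \cite{LJS}. The closest work is that of Bajovi\'c \cite{Baj}. For identical nodes and i.i.d.\ symmetric weight matrices with positive diagonals, \cite[Theorem 13]{Baj} proves the large deviations upper and lower bounds at node $i$ with the respective functions
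\begin{equation}\label{eq:old}
I^\star=\co\min\{I+\J,\,NI\},\qquad
I_{i,\mathcal H}=\co\min\{|C_{i,\mathcal H}|I+|\log p_{\mathcal H}|,\,NI\}.
\end{equation}
Here $\mathcal H$ is any collection of topologies, $p_{\mathcal H}$ is its probability, and $C_{i,\mathcal H}$ is the component of $i$ in its union graph. The rate of consensus $\J$ is the least $|\log p_{\mathcal H}|$ over collections with disconnected union \cite{Cons}. Later work on static networks compares distributed and centralized error probabilities up to constant factors \cite{HW,CSMS}.

The results of \cite{Baj,CSMS} require $\Lambda$ to be finite everywhere. This excludes exponential measurements, tests between two Gaussian variances, and all heavy-tailed noise.

\mypar{Contributions} We remove this requirement, together with symmetry, positive diagonals and identical nodes, and we replace \eqref{eq:old} by exact rates (Theorem~\ref{thm:main}).
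\begin{itemize}
\item If all links can fail simultaneously, Cram\'er's theorem holds at every node with no hypothesis on the observation laws. For identical nodes it suffices that the given node can be isolated.
\item On an arbitrary network, a few recent observations may carry more weight than all the others. We obtain bounds that account for them. The bounds coincide when the tails are regular, and for scalar observations the upper bound is always attained along a subsequence.
\item For identical nodes, both conditions are optimal (Theorem~\ref{thm:sharp}). Possible isolation characterizes the topologies that give the weak LDP for all laws and weights. Tail regularity characterizes the laws that give it on all networks.
\end{itemize}
The statements about tails assume that the log-moment generating functions are finite on a common open set, which need not contain the origin. This is automatic in social learning.

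Several ideas in the proofs come from earlier work. Splitting a weighted sum into a bulk and outliers is due to \cite{BGR} and was developed in \cite{MNP}. That irregular tails can destroy the LDP was observed in \cite{Najim,MNP}. Those papers treat deterministic weights, with $\Lambda$ finite near the origin. Here the weights have large deviations of their own, and exponential tightness may fail. Our network cost is the Donsker--Varadhan entropy \cite{DV}, subject to an ordering constraint of the kind known for reducible Markov chains \cite{Dau1,Dau2}. Conditioning on the network follows the usual approach to mixtures \cite{DinZab}.

\mypar{Notation} We write $\Delta$ for the probability simplex of row vectors in $\R^N$, $e_i$ for its vertices, and $\mathbf 1$ for the row vector of ones. The symbol $\|\cdot\|$ denotes the $\ell_1$ norm of a row, or the largest such norm among the rows of a matrix. The associated Wasserstein distance between probability measures on $\Delta$ is $d_W$. In $\R^d$, $|\cdot|$ is the Euclidean norm, $B_x(\epsilon)$ is an open ball, and $D^{\mathrm o}$ is the interior of $D$. The conjugate of $f$ is $f^\star$, and its closed convex hull is $\co f$. Relative entropy is denoted by $H(\cdot|\cdot)$.

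\mypar{Paper organization} Sections~\ref{sec:model} and~\ref{sec:metric} introduce the model and the quantities that enter the rates. Section~\ref{sec:main} states the results, Section~\ref{sec:SL} applies them to social learning, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{System model}\label{sec:model}

At time $t$, node $j$ observes $Z_{j,t}\in\R^d$, and the states are updated by
\[
X_{i,t}=\sum_{j=1}^N[W_t]_{ij}\Big(\frac{t-1}{t}X_{j,t-1}+\frac1tZ_{j,t}\Big).
\]

\begin{assumption}\label{ass}
The observations are independent, and the law of $Z_{j,t}$ depends only on $j$. The matrices $W_t$ are i.i.d., row-stochastic, and independent of the observations. The matrix $\E W_t$ is irreducible.
\end{assumption}

We call the nodes \emph{identical} if they share one observation law. We call the network \emph{symmetric} if $W_t$ is almost surely symmetric with positive diagonal. The model of \cite{Baj} has both properties.

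Unrolling the recursion and reversing time shows that $X_{i,t}$ has the same law as
\begin{equation}\label{eq:rev}
\frac1t\sum_{k=1}^t\sum_{j=1}^N V_{k,j}Z_{j,k},\qquad V_k=e_iW_1\cdots W_k\in\Delta .
\end{equation}
In all proofs we identify $X_{i,t}$ with \eqref{eq:rev}.

\subsection{Social learning}\label{sub:SL}

Node $j$ has mutually absolutely continuous candidate densities $f_{j,1},\dots,f_{j,M}$ and draws independent samples $Y_{j,t}$ from $f_{j,M}$. Starting from uniform beliefs, the rule of \cite{LJS} sets
\[
q^m_{i,t}\propto\prod_j\big(f_{j,m}(Y_{j,t})\,q^m_{j,t-1}\big)^{[W_t]_{ij}} .
\]
As noted in \cite{Baj}, the vector $X_{i,t}=(t^{-1}\log(q^m_{i,t}/q^M_{i,t}))_{m<M}$ follows the recursion above, with $Z_{j,t}=(\log(f_{j,m}/f_{j,M})(Y_{j,t}))_{m<M}$.

\subsection{Scenarios and their cost}

Let $\mu$ be the law of $W_t$ and $\mathcal W$ its support. A \emph{path} is a sequence $v_k=e_iA_1\cdots A_k$, $k\ge1$, with all $A_k\in\mathcal W$. Let $\mathcal S$ be the closure of the set of products of one or more matrices from $\mathcal W$. Write $u\reach v$ if $v=uA$ for some $A\in\mathcal S$. Since $\mathcal S$ is a compact semigroup, this relation is transitive and closed. It need not be reflexive.

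\begin{definition}[Scenario]
A scenario $(\nu;u_1,\dots,u_r)$ for node $i$ consists of a probability measure $\nu$ on $\Delta$ and $r\ge0$ points of $\Delta$ such that:
\begin{enumerate}
\item $e_i\reach u_1\reach\cdots\reach u_r$, and $e_i\reach v$ for all $v\in\supp\nu$;
\item any two distinct points $u,v\in\supp\nu\cup\{u_1,\dots,u_r\}$ satisfy $u\reach v$ or $v\reach u$.
\end{enumerate}
\end{definition}

The measure $\nu$ describes how often each weight vector occurs in \eqref{eq:rev}. The points $u_l$ are the weight vectors at $r$ marked steps. The network cost is
\[
\K(\nu)=\min_Q H(Q\,|\,\nu\otimes\mu),
\]
where $Q$ ranges over the laws of $(v,A)\in\Delta\times\mathcal W$ under which both $v$ and $vA$ have law $\nu$, and $\min\emptyset=\infty$. The minimum exists by compactness and lower semicontinuity. Joint convexity of $H$ makes $\K$ convex. Conditioning $\mu$ on $\{A:vA=v\}$ gives
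\begin{equation}\label{eq:hold}
\K(\delta_v)\le\J(v):=-\log\PP(vW_t=v).
\end{equation}

\section{Problem formulation: Rates and tail exponents}\label{sec:metric}

We seek lower semicontinuous functions $\underline I_i,\overline I_i:\R^d\to[0,\infty]$ such that, for all compact $F$ and open $G$,
\begin{align}
\limsup_{t\to\infty}\tfrac1t\log\PP(X_{i,t}\in F)&\le-\inf_F\underline I_i,\label{eq:UB}\\
\liminf_{t\to\infty}\tfrac1t\log\PP(X_{i,t}\in G)&\ge-\inf_G\overline I_i.\label{eq:LB}
\end{align}
The \emph{weak LDP} holds if one function serves in both bounds. The \emph{LDP} holds if, in addition, \eqref{eq:UB} is true for all closed $F$. Without moment assumptions this last step can fail even for $N=1$ and $d=3$ \cite{Din}.

\mypar{Log-moment generating functions} Let
\[
\Lambda_j(\lambda)=\log\E e^{\lambda^\top Z_{j,1}},\qquad
\D_j=\{\Lambda_j<\infty\},\qquad \D=\bigcap_j\D_j .
\]
Each $\Lambda_j$ is convex and lower semicontinuous, vanishes at $0$, and has an affine minorant. If $\lambda\in\D_j$, then $w\mapsto\Lambda_j(w\lambda)$ is continuous on $[0,1]$ and at most $w\Lambda_j(\lambda)$. For a probability measure $\nu$ on $\Delta$, put
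\[
\Lambda_\nu(\lambda)=\int\sum_j\Lambda_j(v_j\lambda)\,\nu(dv),\qquad I_\nu=\Lambda_\nu^\star .
\]
We write $\Lambda_v,I_v$ when $\nu=\delta_v$. The function $\Lambda_\nu$ is convex and, by Fatou's lemma, lower semicontinuous. Hence $\inf I_\nu=-\Lambda_\nu(0)=0$. For identical nodes we drop the index $j$.

\mypar{Tail exponents} Let $\C=\{c:\lambda^\top c\le0\text{ for all }\lambda\in\D\}$. This closed convex cone consists of the directions in which heavy tails move the state at no exponential cost. It equals $\{0\}$ when $0\in\D^{\mathrm o}$. With $p_j(z,\epsilon,s)=\PP(Z_{j,1}/s\in B_z(\epsilon)-\C)$, define
\[
\underline h_j(z)=\lim_{\epsilon\downarrow0}\liminf_{s\to\infty}-\tfrac1s\log p_j(z,\epsilon,s),\qquad
\overline h_j(z)=\lim_{\epsilon\downarrow0}\limsup_{s\to\infty}-\tfrac1s\log p_j(z,\epsilon,s).
\]
Both functions are nonnegative, positively homogeneous, and zero at the origin. They do not change if $s$ is restricted to integers, because
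\begin{equation}\label{eq:scale}
p_j(z,\epsilon,s)\le p_j(z,2\epsilon,s')\quad\text{whenever }|s/s'-1|\le\epsilon/(|z|+\epsilon).
\end{equation}
We say that the tails are \emph{regular} if $\underline h_j=\overline h_j$ for all $j$. Let $\sigma_j(z)=\sup_{\lambda\in\D_j}\lambda^\top z$.

\begin{lemma}[Properties of the tail exponents]\label{lem:tail}
\leavevmode
\begin{enumerate}
\item If $\lambda\in\D_j$ and $\lambda^\top c\le0$ on $\C$, then $\lambda^\top z\le\underline h_j(z)$ for all $z$.
\item Let $\D^{\mathrm o}\ne\emptyset$. For every $z$ and $\delta>0$ there are finitely many $z_s$ with $|\sum_s z_s-z|<\delta$ and $\sum_s\underline h_j(z_s)\le\sigma_j(z)+\delta$. If $d=1$, then $\underline h_j\le\sigma_j$.
\item For identical nodes and $d=1$, the tails are regular if and only if each of the two functions $-s^{-1}\log\PP(\pm Z>s)$ either converges in $[0,\infty]$ or has lower limit $0$, as $s\to\infty$.
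\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:tail}.

\section{Main result}\label{sec:main}

For $h=(h_1,\dots,h_N)$, define
\begin{equation}\label{eq:rate}
I_i[h](x)=\lim_{\epsilon\downarrow0}\ \inf\Big\{\K(\nu)+I_\nu(y)+\sum_{l=1}^r\sum_{j=1}^N h_j(z_{l,j})\ :\ y+\sum_{l,j}u_{l,j}z_{l,j}\in B_x(\epsilon)\Big\}.
\end{equation}
The infimum is over all scenarios for node $i$ and all $y,z_{l,j}\in\R^d$. The three terms are the costs of the network, of the bulk of the observations, and of finitely many observations of order $t$. Set
\[
\underline I_i=I_i[\underline h],\qquad \overline I_i=I_i[\overline h],
\]
and let $I_i^0$ be given by \eqref{eq:rate} with the restriction $r=0$. These functions are lower semicontinuous, and $\underline I_i\le\overline I_i\le I_i^0$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and fix a node $i$.
\begin{enumerate}
\item Suppose that either
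\[
\text{(a) }\ \PP(W_t=\mathrm{Id})>0,\qquad\text{or}\qquad
\text{(b) }\ \PP([W_t]_{ii}=1)>0\ \text{ and }\ \D_i=\D .
\]
Then $X_{i,t}$ satisfies the weak LDP with rate function $I_i^0$. No moment or tail condition is needed.
\item On any network, if $\D^{\mathrm o}\neq\emptyset$, then \eqref{eq:UB} and \eqref{eq:LB} hold. In particular, regular tails give the weak LDP. If $d=1$, then, whether or not the tails are regular, every open $G$ satisfies
\begin{equation}\label{eq:attained}
\limsup_{t\to\infty}\tfrac1t\log\PP(X_{i,t}\in G)\ge-\inf_G\underline I_i .
\end{equation}
\item In parts 1 and 2, the upper bound holds for all closed sets if $d=1$ or $0\in\D^{\mathrm o}$. If $\D=\{0\}$, the LDP holds on any network, with rate function $I_i^0\equiv0$.
\end{enumerate}
\end{theorem}

Independent link failures satisfy (a), and $\D_i=\D$ is automatic for identical nodes. Under the assumption $\D=\R^d$ of \cite{Baj}, Lemma~\ref{lem:tail} gives $\underline h_j(z)=\infty$ for $z\neq0$. The three functions then coincide, and the LDP holds at every node.

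The next theorem, proved in Appendix~\ref{app:sharp}, shows that one cannot allow all laws and all networks at the same time.

\begin{theorem}[Optimality of the conditions]\label{thm:sharp}
Let the nodes be identical.
\begin{enumerate}
\item Fix an observation law with $\D^{\mathrm o}\ne\emptyset$. The weak LDP holds at every node of every network satisfying Assumption~\ref{ass} if and only if the tails are regular. If they are not, it fails on a static symmetric network.
\item Fix a law of i.i.d.\ undirected topologies $G_t$ with connected union graph, and a node $i$. The weak LDP holds at $i$ for all observation laws and all symmetric networks with topologies $G_t$ if and only if $i$ is isolated in $G_t$ with positive probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:deg}
Theorem~\ref{thm:main} leaves out one case: neither (a) nor (b) holds, and $\D$ spans a proper nonzero subspace. Part 2 then applies to the orthogonal projection of $X_{i,t}$ onto that subspace. We do not characterize the weak LDP for the whole vector in this case. Appendix~\ref{app:sharp} shows that it can fail even with regular tails.
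\end{remark}

\subsection{A closer look at $I_i^0$}

For symmetric networks, $I_i^0$ is built from convex envelopes like those in \eqref{eq:old}.

\begin{lemma}\label{lem:sym}
Let the network be symmetric.
\begin{enumerate}
\item We have $\K(\nu)=\int\J(v)\,\nu(dv)$, and $e^{-\J(v)}$ is the probability that no active link joins nodes $j,k$ with $v_j\ne v_k$.
\item The function $I_i^0$ is the lower semicontinuous envelope of
\[
\inf\Big\{\co\min_{0\le s\le n}\{I_{v^s}+\J(v^s)\}\ :\ n\le d,\ \ e_i\reach v^0\reach\cdots\reach v^n\Big\}.
\]
\item For identical nodes, $I_i^0\le I_{i,\mathcal H}$ for all $\mathcal H$. If moreover $\J<\infty$ or $\D=\R^d$, then $I^\star\le\underline I_i$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:sym}. Both inequalities in part 3 can be strict.

\begin{example}
Take four identical nodes. Let $W_t$ be the identity with probability $e^{-4}$, average nodes $1$ and $2$ with probability $e^{-1}-e^{-4}$, and average all nodes otherwise. The vectors reachable from $e_1$ are $e_1$, $(\frac12,\frac12,0,0)$ and $\mathbf 1/4$. For every observation law, the rate function of node $1$ is therefore
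\[
I_1^0=\co\min\{I+4,\ 2I+1,\ 4I\}.
\]
For standard Gaussian observations, $I_1^0(5/2)=5\sqrt3-2\approx6.66$. The bounds \eqref{eq:old} give $I^\star(5/2)=4.125$ and $\min_{\mathcal H}I_{1,\mathcal H}(5/2)\approx6.83$.
\end{example}

\subsection{Networks that never disconnect}

When the network always mixes, the effect of the large observations has a closed form. Let $w_{ij}=\max\{u_j:e_i\reach u\}$ be the largest weight that node $i$ can give to an observation of node $j$.

\begin{corollary}\label{cor:mix}
Let $d=1$ and $\D^{\mathrm o}\neq\emptyset$. Suppose that $W_t$ is a fixed primitive matrix with left Perron vector $\pi\in\Delta$, or that the network is symmetric and almost surely connected, in which case $\pi=\mathbf 1/N$. Then
\begin{equation}\label{eq:mix}
\underline I_i(x)=\sup\Big\{\lambda x-\sum_j\Lambda_j(\pi_j\lambda)\ :\ w_{ij}\lambda\in\D_j\text{ for all }j\Big\}.
\end{equation}
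\end{corollary}

The proof is in Appendix~\ref{app:sym}. The constraint in \eqref{eq:mix} is absent when $\D=\R$. It shows that the centralized rate $NI$, obtained for connected topologies in \cite[Corollary 21]{Baj}, depends on the moment assumption.

\section{Application to hypothesis testing and social learning}\label{sec:SL}

Consider the model of Section~\ref{sub:SL}. If $\lambda\ge0$ and $\sum_m\lambda_m\le1$, the weighted arithmetic--geometric mean inequality gives $\Lambda_j(\lambda)\le0$. Thus $\D^{\mathrm o}\ne\emptyset$, and part 2 of Theorem~\ref{thm:main} applies to every such model. Under independent link failures, the vector of log-belief ratios satisfies the weak LDP, and each coordinate satisfies the LDP, whatever the densities are.

For the next result, take identical nodes and two distinct hypotheses. Then $\Lambda$ is strictly convex on $\D$, with $\Lambda(0)=\Lambda(1)=0$. Let $s^*\in(0,1)$ be its minimizer and $\lambda_+=\sup\D\in[1,\infty]$. A fusion center has error exponent $-N\Lambda(s^*)$.

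\begin{corollary}\label{cor:SL}
Let the network be symmetric and almost surely connected, and let $w_i=\operatorname{ess\,sup}\max_j[W_t]_{ij}$. Then
\[
\limsup_{t\to\infty}\tfrac1t\log\PP(q^1_{i,t}\ge q^2_{i,t})=N\Lambda\Big(\min\Big\{s^*,\frac{\lambda_+}{Nw_i}\Big\}\Big).
\]
With regular tails, the upper limit is a limit. Node $i$ attains the centralized exponent if and only if $Nw_is^*\le\lambda_+$. Its exponent never exceeds $\lambda_+D_{\mathrm{KL}}(f_2\|f_1)/w_i$.
\end{corollary}

\begin{proof}
A doubly stochastic matrix does not increase the largest entry of a vector, so $\max_jw_{ij}=w_i$. By \eqref{eq:mix}, the right-hand side equals $-\underline I_i(0)$. The supremum at $x=0$ is approached through positive $\lambda$, so $\underline I_i(x)\ge\underline I_i(0)$ for $x\ge0$. Since $Z$ takes both signs, the convex function $\underline I_i\le NI$ is finite near $0$, hence continuous there. Its infima over $[0,\infty)$ and $(0,\infty)$ thus both equal $\underline I_i(0)$, and Theorem~\ref{thm:main} applies. The last claim follows from Jensen's inequality, $\Lambda(s)\ge-sD_{\mathrm{KL}}(f_2\|f_1)$.
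\end{proof}

\begin{example}
Let $f_2$ and $f_1$ be exponential densities with means $1$ and $2$, on a static ring with all weights $1/3$. The tails are regular, $\Lambda(s)=-s\log2-\log(1-s/2)$, $\lambda_+=2$, and $s^*=2-1/\log2$. The centralized exponent is about $0.0597N$, and the nodes attain it exactly when $N\le10$. For $N\ge11$ their exponent is
\[
6\log2+N\log(1-3/N)<6\log2-3\approx1.159 .
\]
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first collect tools used in both bounds.

\begin{lemma}\label{lem:bulk}
There is a constant $C_0$, depending only on $N$ and the observation laws, such that the following hold.
\begin{enumerate}
\item For every $\nu'$ there is $y'$ with $|y'|\le C_0$ and $I_{\nu'}(y')\le C_0$. For all $\nu$, $y$ and $\tau\in(0,1)$, the measure $\nu_\tau=(1-\tau)\nu+\tau\nu'$ satisfies
\begin{equation}\label{eq:mixing}
I_{\nu_\tau}\big((1-\tau)y+\tau y'\big)\le\sup_{\lambda:\,\Lambda_{\nu'}(\lambda)<\infty}\{\lambda^\top y-\Lambda_\nu(\lambda)\}+\tau C_0 .
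\end{equation}
\item If $\int v_j\,d\nu>0$ for all $j$, then $I_\nu(y+c)\le I_\nu(y)$ for all $y$ and all $c\in\C$.
\item Let $(v^t_k)_k$ be deterministic finite families in $\Delta$ with $t^{-1}\sum_k\delta_{v^t_k}\to\nu$ along a sequence of $t$. Along that sequence, for all $y$ and $\epsilon>0$,
\[
\liminf\tfrac1t\log\PP\Big(\tfrac1t\sum_{k,j}v^t_{k,j}Z_{j,k}\in B_y(\epsilon)\Big)\ge-I_\nu(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Choose affine minorants $\Lambda_j(\lambda)\ge\lambda^\top y_j-b_j$; necessarily $b_j\ge0$. Take $C_0=\sum_j(|y_j|+b_j)$ and $y'=\sum_jy_j\int v_j\,d\nu'$. Then $\Lambda_{\nu'}(\lambda)\ge\lambda^\top y'-C_0$. Inequality \eqref{eq:mixing} follows because $\Lambda_{\nu_\tau}=(1-\tau)\Lambda_\nu+\tau\Lambda_{\nu'}$ and the supremum is nonnegative.

2) If $\Lambda_\nu(\lambda)<\infty$, each $\D_j$ contains a positive multiple of $\lambda$. These sets are convex and contain $0$, so $\D$ also contains such a multiple. Hence $\lambda^\top c\le0$.

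3) We truncate as in the proof of Cram\'er's theorem. For large $R$, define $\Lambda^R_\nu$ by replacing $\Lambda_j(\lambda)$ with $\log\E[e^{\lambda^\top Z_{j,1}};|Z_{j,1}|\le R]$. It is finite and differentiable on $\R^d$. The event that all observations in the sum have norm at most $R$ has probability $\exp(t\Lambda^R_\nu(0)+o(t))$. Given this event, the scaled log-moment generating functions converge to $\Lambda_\nu^R-\Lambda_\nu^R(0)$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} therefore gives the lower bound $-\inf_{B_y(\epsilon)}f$, where $f=\inf_R(\Lambda^R_\nu)^\star$. The function $f\ge0$ is a decreasing limit of convex functions, and $f^\star=\sup_R\Lambda^R_\nu=\Lambda_\nu$ by monotone convergence. Its lower semicontinuous envelope is thus $f^{\star\star}=I_\nu$, so $\inf_{B_y(\epsilon)}f\le I_\nu(y)$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is $\beta\in(0,1)$ such that, for every $v\in\Delta$, with probability at least $\beta^N$ each node $j$ satisfies $(vW_1\cdots W_k)_j\ge\beta$ for some $1\le k\le N^2$.
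\end{lemma}

\begin{proof}
By irreducibility, all entries of $\sum_{k=1}^N(\E W_1)^k$ are at least $2N\beta$ for some $\beta>0$. Given $v$ and $j$, some $k\le N$ therefore has $\E(vW_1\cdots W_k)_j\ge2\beta$. This variable lies in $[0,1]$, so it is at least $\beta$ with probability at least $\beta$. Apply this to $j=1,\dots,N$ in turn, using the Markov property.
\end{proof}

We call a block of $N^2$ steps \emph{covering} if each node receives a weight of at least $\beta$ within it.

When $\D^{\mathrm o}\ne\emptyset$, fix a cube $\lambda_0+[-\eta_0,\eta_0]^d\subseteq\D$ with $\eta_0>0$, and let $F_0$ be its vertex set. Then
\begin{equation}\label{eq:cube}
\lambda_0^\top y+\eta_0|y|\le\max_{\lambda\in F_0}\lambda^\top y\quad(y\in\R^d),\qquad\quad
\lambda_0^\top c\le-\eta_0|c|\quad(c\in\C).
\end{equation}
We also use \cite[Theorem 16.4]{Rock}: if the domains of finitely many proper convex functions have a common interior point, the conjugate of their sum is the infimal convolution of their conjugates, and the infimum is attained. Thus, if $\D^{\mathrm o}\neq\emptyset$, $\alpha_j>0$, and $\Lambda_\nu$ is finite on $\bigcap_j\alpha_j^{-1}\D_j$, then
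\begin{equation}\label{eq:dual}
\sup_{\lambda:\,\alpha_j\lambda\in\D_j\ \forall j}\{\lambda^\top y-\Lambda_\nu(\lambda)\}
=\min_{y_0+\dots+y_N=y}\Big\{I_\nu(y_0)+\sum_{j=1}^N\frac{\sigma_j(y_j)}{\alpha_j}\Big\}.
\end{equation}

\subsection{Proof of the upper bounds}

The first step replaces the random weights by deterministic ones.

\begin{lemma}\label{lem:select}
Let $\gamma<\infty$, and let $D_n$ be Borel sets with $\limsup_t\frac1t\log\PP(X_{i,t}\in D_n)\ge-\gamma$ for every $n$. Along a subsequence of $n$, there are $t_n\to\infty$ and paths $(v^n_k)_{k\le t_n}$ whose empirical measures converge to some $\nu$, such that $\gamma':=\gamma-\K(\nu)\ge0$ and
\begin{equation}\label{eq:select}
\liminf_n\frac1{t_n}\log\PP(S_n\in D_n)\ge-\gamma',\qquad
S_n:=\frac1{t_n}\sum_{k\le t_n}\sum_jv^n_{k,j}Z_{j,k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_t=t^{-1}\sum_{k\le t}\delta_{(V_{k-1},W_k)}$, with $V_0=e_i$. It takes values in a compact metric space of probability measures. Partition that space into finitely many Borel cells of diameter less than $1/n$. For some cell $O_n$ and some $t_n\ge n$,
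\[
\PP(X_{i,t_n}\in D_n,\ Q_{t_n}\in O_n)\ge e^{-t_n(\gamma+1/n)}.
\]
Choose a realization of the matrices, all in $\mathcal W$ and with $Q_{t_n}\in O_n$, for which
\[
\PP(S_n\in D_n)\ge\PP(X_{i,t_n}\in D_n\mid Q_{t_n}\in O_n).
\]
Along a subsequence, the cells shrink to a measure $Q$. The laws of $v$ and $vA$ under $Q_t$ differ by $(\delta_{V_0}-\delta_{V_t})/t$. Under $Q$ they are therefore equal; call this law $\nu$.

For continuous $f$ on $\Delta\times\mathcal W$, let $\hat f(v)=\log\int e^{f(v,A)}\mu(dA)$. Successive conditioning gives $\E\exp(t\int(f-\hat f)\,dQ_t)=1$. By the Markov and Jensen inequalities,
\[
\limsup_n\frac1{t_n}\log\PP(Q_{t_n}\in O_n)\le-\int(f-\hat f)\,dQ\le-\int f\,dQ+\log\int e^f\,d(\nu\otimes\mu).
\]
The infimum of the right-hand side over $f$ is $-H(Q|\nu\otimes\mu)\le-\K(\nu)$, by the variational formula for entropy \cite[Lemma 6.2.13]{DZ}. Combining the three displays proves the lemma.
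\end{proof}

\mypar{The limiting scenarios} Extend the $n$th path of Lemma~\ref{lem:select} by $n$ covering blocks, leaving $S_n$ unchanged. For each $j$, list the steps $k^n_{j,1},k^n_{j,2},\dots$ of the extended path in nonincreasing order of the weight of node $j$. By a diagonal argument, we may assume that:
\begin{itemize}
\item the weight vector at step $k^n_{j,l}$ converges to some $u^{j,l}$, for every $(j,l)$;
\item the order relation between any two of these steps, and between each of them and $t_n$, is eventually constant.
\end{itemize}
The numbers $a_{j,l}=(u^{j,l})_j$ are nonincreasing in $l$, with limit $a_j\ge\beta$.

Every point of $\supp\nu$, and every $u^{j,l}$, is a limit of points of the extended paths. Since $\reach$ is closed, each such limit is reachable from $e_i$. For two distinct limits, the approximating steps occur in the same strict order along a subsequence, so the limits are comparable. In particular, $\nu$ alone is a scenario. Given finitely many pairs $(j,l)$, listing their distinct steps in chronological order also gives a scenario. Distinct pairs correspond to distinct (step, node) positions. Hence, for any $y$ and finitely many nonzero $z_{j,l}$,
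\begin{equation}\label{eq:slots}
\underline I_i\Big(y+\sum_{j,l}a_{j,l}z_{j,l}\Big)\le\K(\nu)+I_\nu(y)+\sum_{j,l}\underline h_j(z_{j,l}).
\end{equation}

Now fix $x$ and $\gamma<\infty$, and suppose that the hypothesis of Lemma~\ref{lem:select} holds for $D_n=B_x(1/n)$. We show that $I_i^0(x)\le\gamma$ in part 1 and $\underline I_i(x)\le\gamma$ in part 2. The upper bounds for compact sets then follow by taking finite covers.

Both arguments use the following fact. Let $Y_n$ be obtained from $S_n$ by deleting a bounded number of terms, so that the remaining weights of node $j$ are eventually at most $\alpha_j$. Then
\begin{equation}\label{eq:mgf}
\frac1{t_n}\log\E e^{t_n\lambda^\top Y_n}\to\Lambda_\nu(\lambda)<\infty\qquad\text{if }\alpha_j\lambda\in\D_j\text{ for all }j.
\end{equation}
Indeed, the empirical law of those weights converges to the $j$th marginal of $\nu$, and $w\mapsto\Lambda_j(w\lambda)$ is continuous on $[0,\alpha_j]$.

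\mypar{Part 1} The idea is to hold the largest weights for a small fraction of the time. Under (a), put $\nu'=N^{-1}\sum_j\delta_{u^{j,1}}$ and $b_j=a_{j,1}$. Under (b), put $\nu'=\delta_{e_i}$ and $b_j=1$; here $e_i\reach e_i$. In both cases, $\nu_\tau=(1-\tau)\nu+\tau\nu'$ is a scenario, and $\K(\nu')<\infty$ by \eqref{eq:hold} and convexity.

Let $\Lambda_{\nu'}(\lambda)<\infty$. Then $b_j\lambda\in\D_j$ for all $j$. For $\theta\in(0,1)$, all weights of node $j$ are eventually at most $b_j/\theta$. The Chernoff bound, \eqref{eq:select} and \eqref{eq:mgf} give
\[
\gamma'\ge\theta\lambda^\top x-\Lambda_\nu(\theta\lambda)\ge\theta\big(\lambda^\top x-\Lambda_\nu(\lambda)\big).
\]
Let $\theta\uparrow1$ and apply \eqref{eq:mixing} to obtain
\[
I_i^0\big((1-\tau)x+\tau y'\big)\le\K(\nu)+\tau\K(\nu')+\gamma'+\tau C_0 .
\]
As $\tau\downarrow0$, lower semicontinuity gives $I_i^0(x)\le\gamma$.

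\mypar{Part 2} Fix $\delta>0$, put $\alpha_j=(1+\delta)a_j$, and choose $\ell$ with $a_{j,\ell+1}<\alpha_j$ for all $j$. Let $\mathcal O$ be the set of pairs $(j,l)$ with $l\le\ell$ and $k^n_{j,l}\le t_n$; it is constant for large $n$. Write
\[
S_n=Y_n+\sum_{(j,l)\in\mathcal O}a^n_{j,l}\zeta^n_{j,l},\qquad \zeta^n_{j,l}=Z_{j,k^n_{j,l}}/t_n,\qquad a^n_{j,l}\to a_{j,l}.
\]
The variables $Y_n$ and $\zeta^n_{j,l}$ are independent, and \eqref{eq:mgf} applies to $Y_n$.

We first rule out cancellation between very large terms. By \eqref{eq:cube} and independence,
\[
\E\exp\big(t_n(\lambda_0^\top S_n+\eta_0|a^n_{j,l}\zeta^n_{j,l}|)\big)\le2^de^{Ct_n}
\]
for a constant $C$. Since $a^n_{j,l}\ge\beta$ for large $n$,
\[
\PP\big(|S_n-x|\le1,\ |\zeta^n_{j,l}|>R\big)\le2^de^{-t_n(\eta_0\beta R-C')},
\]
where $C'$ does not depend on $R$. Fix $R$ large enough that these events are negligible in \eqref{eq:select}. Then, with probability at least $e^{-t_n(\gamma'+o(1))}$, the vector $(Y_n,\zeta^n)$ lies within $o(1)$ of the compact set
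\[
K=\Big\{(y,z):\ |z_{j,l}|\le R,\ \ y+\sum_{\mathcal O}a_{j,l}z_{j,l}=x\Big\}.
\]

Let $\Psi(y)$ be the left-hand side of \eqref{eq:dual}. We claim that some $(y,z)\in K$ satisfies
\begin{equation}\label{eq:point}
\Psi(y)+\sum_{\mathcal O}\underline h_j(z_{j,l})\le\gamma'+\delta .
\end{equation}
Otherwise, each point of $K$ would have a neighborhood that contains $(Y_n,\zeta^n)$ with probability at most $e^{-t_n(\gamma'+\delta)}$ for large $n$. This follows from independence, the Chernoff bound with \eqref{eq:mgf}, and the definition of $\underline h_j$. A finite cover of $K$ gives a contradiction.

Decompose $y=y_0+\dots+y_N$ optimally in \eqref{eq:dual}. Given $\delta'>0$, Lemma~\ref{lem:tail} provides finitely many $y_{j,s}$, $s\ge1$, with $|\sum_sy_{j,s}-y_j|<\delta'$ and $\sum_s\underline h_j(y_{j,s})\le\sigma_j(y_j)+\delta'$. Assign them to unused positions by setting $z_{j,\ell+s}=y_{j,s}/a_{j,\ell+s}$. Since $a_{j,\ell+s}\ge a_j$, homogeneity gives
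\[
\sum_s\underline h_j(z_{j,\ell+s})\le(1+\delta)\,\frac{\sigma_j(y_j)+\delta'}{\alpha_j}.
\]
Apply \eqref{eq:slots} to $y_0$, these vectors, and the vectors $z_{j,l}$ from \eqref{eq:point}. Letting $\delta'\downarrow0$ gives
\[
\underline I_i(x)\le\K(\nu)+(1+\delta)(\gamma'+\delta).
\]
Letting $\delta\downarrow0$ gives $\underline I_i(x)\le\gamma$.

\subsection{Proof of the lower bounds}

We first show that the network can follow any scenario at cost $\K(\nu)$. Let $L_t=t^{-1}\sum_{k\le t}\delta_{V_k}$.

\begin{lemma}\label{lem:net}
Let $(\nu;u_1,\dots,u_r)$ be a scenario with $\K(\nu)<\infty$. For large $t$ there are events $\mathcal E_t$ determined by $W_1,\dots,W_t$, deterministic steps $1\le k_1(t)<\dots<k_r(t)\le t$, and numbers $\delta_t\to0$, such that $\liminf\frac1t\log\PP(\mathcal E_t)\ge-\K(\nu)$ and, on $\mathcal E_t$,
\[
d_W(L_t,\nu)\le\delta_t,\qquad\|V_{k_l(t)}-u_l\|\le\delta_t\quad(l\le r).
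\]
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to obtain a fixed accuracy $\delta>0$ at cost $\K(\nu)+\delta$. We repeatedly use $\|uA-vA\|\le\|u-v\|$ for stochastic $A$.

\emph{Step 1: connectors.} Fix $\eta>0$. Choose finitely many products $P_s$ of matrices from $\mathcal W$, of lengths $n_s\ge1$, that are $\eta/2$-dense in $\mathcal S$. Each event $\{\|W_1\cdots W_{n_s}-P_s\|<\eta/2\}$ has positive probability. We call these events connectors. If $u\reach v$, one of them moves $u$ to within $\eta$ of $v$.

\emph{Step 2: loops.} Let $Q$ attain $\K(\nu)$, and let $g=dQ/d(\nu\otimes\mu)$. Under a measure $\mathbb Q$, draw $U_0$ from $\nu$, draw $A_k$ from $g(U_{k-1},A)\mu(dA)$, and set $U_k=U_{k-1}A_k$. The sequence $(U_{k-1},A_k)$ is stationary with marginal $Q$, and $\log g$ is $Q$-integrable. By Birkhoff's theorem, almost surely
\[
\frac1n\sum_{k=1}^n\delta_{U_k}\to\hat\nu,\qquad\frac1n\sum_{k=1}^n\log g(U_{k-1},A_k)\to\hat\kappa ,
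\]
where the random limits have means $\nu$ and $\K(\nu)$. By Poincar\'e recurrence, $U_0$ is almost surely a limit point of $(U_k)$. Hence $U_n\reach U_0$ for all $n\ge0$, almost surely.

Let $\Sigma$ be the support of the law of $(U_0,\hat\nu,\hat\kappa)$, and take $(b,\tilde\nu,\kappa)\in\Sigma$. Then $b\in\supp\nu$ and $b\reach b$. The event
\[
\|U_0-b\|<\eta,\quad d_W\Big(\frac1n\sum_{k=1}^n\delta_{U_k},\tilde\nu\Big)<\eta,\quad
\prod_{k=1}^ng(U_{k-1},A_k)\le e^{n(\kappa+\eta)},\quad U_n\reach U_0
\]
has $\mathbb Q$-probability at least some $p_0>0$ for all large $n$. The product is the density of $(U_0,A_1,\dots,A_n)$ with respect to $\nu\otimes\mu^{\otimes n}$. By Fubini's theorem, for some value $b_n$ of $U_0$, the corresponding set of words $(A_1,\dots,A_n)$ has $\mu^{\otimes n}$-measure at least $p_0e^{-n(\kappa+\eta)}$.

For each such word, some connector leads back to within $\eta$ of $b_n$. There are finitely many connectors, so one of them works for a fixed fraction of these words. Append it, and start from $b$ instead of $b_n$. For all large $n$ we obtain an event, called a loop at $b$, with the following properties. It has deterministic length $n+O(1)$ and probability at least $e^{-n(\kappa+2\eta)}$. On it, the trajectory from $b$ ends within $3\eta$ of $b$, and its empirical measure is within $3\eta$ of $\tilde\nu$.

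\emph{Step 3: concatenation.} The law of large numbers for independent copies of $(U_0,\hat\nu,\hat\kappa)$ gives points $(b^s,\nu^s,\kappa^s)\in\Sigma$, $s=1,\dots,p$, with
\[
d_W\Big(\frac1p\sum_s\nu^s,\nu\Big)<\frac\delta2,\qquad\frac1p\sum_s\kappa^s<\K(\nu)+\frac\delta2 .
\]
This choice does not depend on $\eta$. Insert the $b^s$ one at a time into the sequence $e_i\reach u_1\reach\cdots\reach u_r$, placing each after the last term that reaches it. The next term, if there is one, does not reach $b^s$. It is therefore distinct from $b^s$ and, by comparability, reachable from it. So consecutive terms remain related by $\reach$.

Join consecutive terms by connectors, and run a loop at each $b^s$ with $n=\lfloor t/p\rfloor-n_0$. Choose the constant $n_0$ so that the total length is at most $t$, and leave the remaining $O(1)$ matrices free. Let $k_l(t)$ be the last step of the connector leading to $u_l$.

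The pieces involve disjoint sets of matrices, so their probabilities multiply. The cost is at most $p^{-1}\sum_s\kappa^s+2\eta$. By nonexpansiveness their position errors add up to at most $(r+4p)\eta$. Thus $L_t$ is within $(r+4p+3)\eta+O(1/t)$ of $p^{-1}\sum_s\nu^s$. Taking $\eta$ small completes the proof.
\end{proof}

For an infinite set $T\subseteq\mathbb N$, define $h_j^T$ like $\overline h_j$, with $s$ restricted to $T$. Consider a scenario and a point $x=y+\sum_{l,j}u_{l,j}z_{l,j}$ of an open set $G$. Assume that $r=0$ or $\D^{\mathrm o}\ne\emptyset$. We prove that
\begin{equation}\label{eq:LBT}
\liminf_{t\in T}\tfrac1t\log\PP(X_{i,t}\in G)\ge-\K(\nu)-I_\nu(y)-\sum_{l,j}h^T_j(z_{l,j}).
\end{equation}
Taking $T=\mathbb N$ gives the lower bounds in parts 1 and 2. In particular, the lower bound with $I_i^0$ needs only Assumption~\ref{ass}.

We may assume that the right-hand side of \eqref{eq:LBT} is finite. Choose $\tau\in(0,1)$ and $\epsilon>0$ so small that $G$ contains the ball about $x$ of radius $(2r+2)\epsilon+\tau(|y|+C_0)$.

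\mypar{The network} Let $t'=\lfloor(1-\tau)t\rfloor$. Require $\mathcal E_{t'}$ from Lemma~\ref{lem:net}. Divide the steps from $t'+1$ to $t$ into blocks of length $N^2$, and require every complete block to be covering. By Lemma~\ref{lem:cover}, this event has exponential cost at most $\K(\nu)+\tau|\log\beta|$.

It remains to bound the conditional probability of $\{X_{i,t}\in G\}$ uniformly over this event. For this purpose we may take an arbitrary sequence of paths from it, with $t\in T$, and pass to subsequences. We may thus assume that $L_t\to\nu_\tau=(1-\tau)\nu+\tau\nu'$, where $\int v_j\,d\nu'\ge\beta/N^2$ for all $j$.

\mypar{The marked steps} Fix $(l,j)$ and write $z=z_{l,j}$. Along $T$, we have $p_j(z,\epsilon,t)\ge e^{-t(h_j^T(z)+o(1))}$. If $Z_{j,1}/t\in B_z(\epsilon)-c$ with $c\in\C$ and $|c|>R$, then \eqref{eq:cube} gives
\[
\lambda_0^\top Z_{j,1}/t\ge\lambda_0^\top z-\epsilon|\lambda_0|+\eta_0R .
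\]
For large $R$, the Chernoff bound makes this event negligible. Cover $\{c\in\C:|c|\le R\}$ by finitely many $\epsilon$-balls centered in $\C$. Along a further subsequence, one center $c_{l,j}$ satisfies
\[
\PP\big(Z_{j,1}/t\in B_{z_{l,j}-c_{l,j}}(2\epsilon)\big)\ge e^{-t(h^T_j(z_{l,j})+o(1))}.
\]
Impose these events on the observations at the marked steps. Their contribution to $X_{i,t}$ is within $2r\epsilon+o(1)$ of $x-y-c$, where $c=\sum_{l,j}u_{l,j}c_{l,j}\in\C$.

\mypar{The other steps} Let $y'$ be the point associated with $\nu'$ in Lemma~\ref{lem:bulk}. Parts 1 and 2 of that lemma give
\[
I_{\nu_\tau}\big((1-\tau)y+\tau y'+c\big)\le I_\nu(y)+\tau C_0 .
\]
By part 3, the unmarked steps contribute a vector within $\epsilon$ of $(1-\tau)y+\tau y'+c$ at a cost of at most $I_\nu(y)+\tau C_0$. Given the path, this event is independent of the marked observations. Together the events imply $X_{i,t}\in G$. Adding the costs and letting $\tau\downarrow0$ proves \eqref{eq:LBT}.

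\mypar{Proof of \eqref{eq:attained}} Let $d=1$, and consider a choice of finite cost in \eqref{eq:rate} with $h=\underline h$. Put $\xi=\sum_{l,j}u_{l,j}z_{l,j}$. If $\xi=0$, set all $z_{l,j}$ to zero. Otherwise, among the terms with the sign of $\xi$, keep one that minimizes $\underline h_j(z_{l,j})/|u_{l,j}z_{l,j}|$. Rescale it to equal $\xi$ and set the others to zero. By homogeneity, the cost does not increase.

For the remaining $z=z_{l,j}$, choose integers $t_n\uparrow\infty$ with $-t_n^{-1}\log p_j(z,1/n,t_n)\le\underline h_j(z)+1/n$. Then $T=\{t_n\}$ satisfies
\begin{equation}\label{eq:T}
h^T_j(z)=\underline h_j(z),
\end{equation}
and \eqref{eq:LBT} gives \eqref{eq:attained}. The construction of $T$ for a single $z$ works in any dimension.

\subsection{Proof of part 3}

For $\lambda\in\D$, we have $\E e^{t\lambda^\top X_{i,t}}\le e^{t\max_j\Lambda_j(\lambda)}$. If $0\in\D^{\mathrm o}$, this gives exponential tightness, which extends the upper bound to closed sets \cite[Lemma 1.2.18]{DZ}.

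Next, apply Lemma~\ref{lem:select} with $D_n=\R^d$ and $\gamma=0$. It produces a scenario $\nu_0$ with $\K(\nu_0)=0$. The minimizing $Q$ is then $\nu_0\otimes\mu$. Hence the mean of $\nu_0$ is fixed by $\E W_t$, and it has positive entries by irreducibility. Lemma~\ref{lem:bulk} gives
\begin{equation}\label{eq:free}
I_i^0(y+c)\le I_{\nu_0}(y)\quad(y\in\R^d,\ c\in\C),\qquad\text{while}\quad\inf I_{\nu_0}=0 .
\end{equation}
If $\D=\{0\}$, then $\C=\R^d$ and $I_i^0\equiv0$. The lower bound has been proved, and the upper bound is trivial.

Finally, let $d=1$ and let $F$ be closed. If $F$ is unbounded in a direction belonging to $\C$, then $\inf_FI_i^0=0$ by \eqref{eq:free}, and the upper bounds are trivial. Otherwise, for each direction in which $F$ is unbounded, $\D$ contains a nonzero $\lambda$ of that sign. The Chernoff bound gives exponential tightness in those directions, which reduces the claim to compact sets. \qed

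\section{Conclusion}\label{sec:concl}

Cram\'er's theorem extends to consensus+innovations inference with no assumption on the observation laws when all links can fail at once, or when one of several identical nodes can be isolated. On other networks, the few largest weights enter the rate through the tails of the observations. They can lower the error exponent below its centralized value and, for irregular tails, destroy the LDP. A criterion for the whole state vector in the degenerate case of Remark~\ref{rem:deg} remains open.

\appendices

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Write $Z=Z_{j,1}$.

1) The event defining $p_j(z,\epsilon,s)$ implies $\lambda^\top Z\ge s(\lambda^\top z-\epsilon|\lambda|)$. Apply the Chernoff bound.

2) Let $g(z)$ be the infimum of $\sum_s\underline h_j(z_s)$ over finite decompositions $z=\sum_sz_s$. It is nonnegative, convex and positively homogeneous. By \cite[Corollary 13.2.1]{Rock}, its lower semicontinuous envelope is the support function of
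\[
K=\{\lambda:\lambda^\top z\le\underline h_j(z)\text{ for all }z\}.
\]
By part 1, the convex set $K$ contains $\D$ and so has nonempty interior. It therefore suffices to prove $K^{\mathrm o}\subseteq\D_j$.

Let $\lambda\in K^{\mathrm o}$. There is $\eta>0$ with $\lambda^\top z+3\eta\le\underline h_j(z)$ for all unit vectors $z$. For each such $z$, choose $\epsilon_z>0$ with $|\lambda|\epsilon_z\le\eta$ and
\[
\PP(Z/t\in B_z(\epsilon_z))\le e^{-t(\lambda^\top z+2\eta)}\quad\text{for all large }t .
\]
Finitely many of these balls cover the unit sphere, and hence the shell $1\le|y|\le1+1/t$ for large $t$. Thus $\E[e^{\lambda^\top Z};\,t\le|Z|<t+1]=O(e^{-\eta t})$. Summing over $t$ gives $\lambda\in\D_j$.

For $d=1$, a nonnegative positively homogeneous function that vanishes at $0$ is subadditive and lower semicontinuous. So $\underline h_j$ equals the envelope of $g$, which is at most $\sigma_j$.

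3) By symmetry and homogeneity, it suffices to consider $z=1$. Let $\lambda_+=\sup\D$, which equals $\liminf_s-s^{-1}\log\PP(Z>s)$. If $\lambda_+=0$, then $1\in\C$ and both exponents vanish. If $\lambda_+>0$, parts 1 and 2 give $\underline h(1)=\lambda_+$. Moreover,
\[
\PP(Z>(1-\epsilon)s)-\PP(Z>s)\le p(1,\epsilon,s)\le\PP(Z>(1-\epsilon)s).
\]
Hence $\overline h(1)=\lambda_+$ exactly when the lower limit is a limit. \qed

\section{Proof of Theorem~\ref{thm:sharp} and Remark~\ref{rem:deg}}\label{app:sharp}

Sufficiency in both parts follows from Theorem~\ref{thm:main}. For necessity, note that a weak LDP with any rate function implies
\begin{equation}\label{eq:test}
\limsup_t\tfrac1t\log\PP(X_{i,t}\in F)\le\liminf_t\tfrac1t\log\PP(X_{i,t}\in G)
\end{equation}
for compact $F$ and open $G\supseteq F$. Under exponential tightness, $F$ may be any closed subset of $G$.

\mypar{Part 1} Suppose that $\underline h(z)<\gamma<\overline h(z)$. By \eqref{eq:scale}, there is $\epsilon>0$ such that, for every $R\ge1$,
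\begin{equation}\label{eq:gap}
p(z,\epsilon,Rt)\le e^{-\gamma Rt}\quad\text{for infinitely many integers }t .
\end{equation}
Consider the closed set
\[
K=\{w:\operatorname{dist}(w,\C)\ge\epsilon,\ \lambda_0^\top(z-w)\le\gamma\}.
\]
There are a finite set $F_1\subseteq\D$ and $\kappa>0$ with $\max_{\lambda\in F_1}\lambda^\top w\ge\kappa$ on $K$. Indeed, for large $|w|$ the set $F_0$ works, by \eqref{eq:cube}. Each remaining $w\in K$ lies outside $\C$, so $\lambda^\top w>0$ for some $\lambda\in\D$, and compactness applies.

Choose an integer $n\ge\max\{2,2\gamma/\kappa\}$. Let $N=n^2$ and
\[
W_t=\tfrac1n\,\mathrm{Id}+\big(1-\tfrac1n\big)\tfrac1N\mathbf 1^\top\mathbf 1 .
\]
For node $1$, we have $V_k=n^{-k}e_1+(1-n^{-k})\mathbf 1/N$. Thus $a:=V_{1,1}\ge1/n$, and every other weight is at most $b:=2/n^2$. In particular, $a\kappa/b\ge\gamma$.

Let $F$ be the closed ball of radius $C_0+1$ about $aRz$, and let $G=B_{aRz}(C_0+2)$. Apply \eqref{eq:LBT} to the scenario $(\delta_{\mathbf 1/N};V_1)$, with $y$ from part 1 of Lemma~\ref{lem:bulk}, the single nonzero vector $z_{1,1}=Rz$, and $T$ from \eqref{eq:T}. The left-hand side of \eqref{eq:test} is then at least $-R\underline h(z)-C_0$.

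For $t$ as in \eqref{eq:gap}, put $w=z-Z_{1,1}/(Rt)$. By \eqref{eq:gap} and the Chernoff bound,
\[
\PP(w\notin K)\le(1+e^{\Lambda(\lambda_0)})e^{-\gamma Rt}.
\]
Let $Y=X_{1,t}-aZ_{1,1}/t=aRw+(X_{1,t}-aRz)$. If $w\in K$ and $X_{1,t}\in G$, then some $\lambda\in F_1$ satisfies $\lambda^\top Y\ge aR\kappa-|\lambda|(C_0+2)$. All weights in $Y$ are at most $b$, so
\[
\E e^{t\lambda^\top Y/b}\le e^{Nt\max\{0,\Lambda(\lambda)\}}.
\]
The right-hand side of \eqref{eq:test} is therefore at most $-\gamma R+C$, with $C$ independent of $R$. For large $R$, this contradicts \eqref{eq:test}.

\mypar{Part 2} Suppose that $i$ almost surely has a neighbor. Let $W_t=\mathrm{Id}-\epsilon\mathcal L_t$, where $\mathcal L_t$ is the Laplacian of $G_t$ and $\epsilon=1/(4N)$. Then $V_{1,i}>3/4$, and $V_{1,j}\le\epsilon\le1/8$ for $j\neq i$. Let $a$ be the largest value that $V_{1,i}$ takes with positive probability. Since $i$ has a neighbor at the second step, $V_{2,i}\le b:=a-\epsilon/2$, while $V_{2,j}\le2\epsilon$ for $j\ne i$. The largest entry of $V_k$ does not increase with $k$. Hence every weight except $V_{1,i}$ is at most $b$.

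Let $\PP(Z=n!)$ be proportional to $e^{-n!}$, $n\ge1$. Then $\D=(-\infty,1)$, so $X_{i,t}$ is exponentially tight. Take $F=[x,\infty)$ and $G=(x-1,\infty)$, with $x>0$. For $t=\lfloor a\,n!/x\rfloor$, the event $\{V_{1,i}=a,\ Z_{i,1}=n!\}$ implies $X_{i,t}\in F$. The left-hand side of \eqref{eq:test} is thus at least $-x/a$.

For $t=\lfloor n!\sqrt n\rfloor$, we have $\PP(Z_{i,1}>t)=O(e^{-(n+1)!})$, which is superexponentially small in $t$. If $Z_{i,1}\le t$ and $X_{i,t}\in G$, the other terms sum to more than $x-2$. Fix $b'\in(b,a)$. The Chernoff bound with parameter $1/b'$ shows that the right-hand side of \eqref{eq:test} is at most
\[
-(x-2)/b'+N\Lambda(b/b').
\]
This is less than $-x/a$ for large $x$. \qed

\mypar{The example for Remark~\ref{rem:deg}} Take two identical nodes and $W_t=\frac14\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. For node $1$, $V_{1,1}=3/4$ and all other weights are at most $5/8$. Let
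\[
Z=\big(Y,\ \xi+e^{Y^2}1_{\{Y\in A\}}\big),\qquad A=\bigcup_{n\ge2\text{ even}}[n!,(n+1)!],
\]
where $Y$ is standard exponential and $\xi$ is an independent Cauchy variable. Then $\D=(-\infty,1)\times\{0\}$ and $\C=\{0\}\times\R$. The tail exponents depend only on $Y$, so the tails are regular.

Let $F$ and $G$ be the closed and open balls about $(x,0)$ of radii $C_0+2$ and $C_0+3$. Put $t=\lfloor n!\sqrt n\rfloor$, and let $Y_1,\xi_1$ be the variables that form $Z_{1,1}$. For large odd $n$, the interval $[4xt/3,4xt/3+1]$ misses $A$. Requiring $Y_1$ to lie in it and $|\xi_1|\le1$, and applying Lemma~\ref{lem:bulk} to the steps $k\ge2$ while keeping $Z_{2,1}$ bounded, gives
\[
\PP(X_{1,t}\in F)\ge e^{-t(4x/3+C_0+o(1))}.
\]

For even $n$, split $\{X_{1,t}\in G\}$ into three cases.
\begin{itemize}
\item If $Y_1<n!$, the Chernoff bound with parameter $3/2$ for the other first coordinates gives probability at most $e^{-t(3x/2-C)}$, with $C$ independent of $x$.
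\item The case $Y_1>(n+1)!$ has superexponentially small probability.
\item Otherwise, given all other variables, $e^{Y_1^2}$ must lie in an interval of length $O(t)$. This has probability $O(te^{-(n!)^2})$.
\end{itemize}
Thus \eqref{eq:test} fails for large $x$.

\section{Proofs of Lemma~\ref{lem:sym} and Corollary~\ref{cor:mix}}\label{app:sym}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
1) A symmetric stochastic matrix $A$ with positive diagonal has its eigenvalues in $(-1,1]$. Hence the Euclidean norm of $vA$ is at most that of $v$, with equality only if $vA=v$. If $Q$ is admissible for $\K(\nu)$ and has finite entropy, the two norms have the same law, so $vA=v$ holds $Q$-almost surely. Conversely, every $Q$ with first marginal $\nu$ and this property is admissible. Given $v$, the least entropy relative to $\mu$ of a law carried by $\{A:vA=v\}$ is $\J(v)$, attained by conditioning. This proves the formula for $\K$. The description of $\J(v)$ follows from
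\[
v(\mathrm{Id}-A)v^\top=\tfrac12\sum_{j,k}A_{jk}(v_j-v_k)^2 .
\]

2) Let $\nu$ be a scenario with $\K(\nu)<\infty$, and let $\Gamma=\{v\in\supp\nu:\J(v)<\infty\}$. By part 1 and the formula for the conjugate of a supremum \cite[Theorem 16.5]{Rock},
\[
\K(\nu)+I_\nu\ge\Big(\sup_{v\in\Gamma}\{\Lambda_v-\J(v)\}\Big)^\star=\co\inf_{v\in\Gamma}\{I_v+\J(v)\}.
\]
By Carath\'eodory's theorem \cite[Corollary 17.1.3]{Rock}, combinations of at most $d+1$ of these functions suffice before closure. The corresponding points of $\Gamma$ can be ordered by $\reach$. This gives one inequality. For the other, take a chain as in the statement and $\nu=\sum_s\tau_s\delta_{v^s}$. This is a scenario, and
\[
\K(\nu)+I_\nu\Big(\sum_s\tau_sy_s\Big)\le\sum_s\tau_s\big(\J(v^s)+I_{v^s}(y_s)\big).
\]

3) Deleting topologies of probability zero from $\mathcal H$ does not increase $I_{i,\mathcal H}$, so assume there are none. Multiply one matrix of $\mathcal W$ with positive diagonal for each topology in $\mathcal H$. On $C_{i,\mathcal H}$ the product is primitive and doubly stochastic. Its powers show that $e_i\reach u$, where $u$ is uniform on $C_{i,\mathcal H}$. The same argument with all topologies gives $v\reach\mathbf 1/N$ for every $v$. Now
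\[
I_u=|C_{i,\mathcal H}|I,\quad \J(u)\le|\log p_{\mathcal H}|,\quad I_{\mathbf 1/N}=NI,\quad \J(\mathbf 1/N)=0 .
\]
Part 2 gives $I_i^0\le I_{i,\mathcal H}$. If $\mathcal H$ is empty, use the chain consisting of $\mathbf 1/N$ alone.

Every $v\ne\mathbf 1/N$ has $\J(v)\ge\J$ and $\Lambda_v\le\Lambda$. Hence, for all $v$,
\[
\Lambda_v(\lambda)-\J(v)\le f(\lambda):=\max\{N\Lambda(\lambda/N),\Lambda(\lambda)-\J\}\qquad(\lambda\in\D).
\]
Lemma~\ref{lem:tail} also gives $\underline h(z)\ge w\lambda^\top z$ for $w\in[0,1]$ and $\lambda\in\D$. Thus $\underline I_i(x)\ge\lambda^\top x-f(\lambda)$ for $\lambda\in\D$. Under either stated condition, the supremum over these $\lambda$ is $I^\star(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
The function $\K$ vanishes at $\delta_\pi$ and is infinite elsewhere. In the static case this holds because finite cost forces $\nu$ to be invariant under $v\mapsto vW_t$. In the symmetric case it follows from Lemma~\ref{lem:sym}. In both cases $u\reach\pi$ for every $u$, so $w_{ij}\ge\pi_j>0$.

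Let $\lambda$ satisfy the constraints in \eqref{eq:mix}. A positive multiple of $\lambda$ lies in $\D$, so Lemma~\ref{lem:tail} gives $\underline h_j(z)\ge u_j\lambda z$ whenever $e_i\reach u$. Inserting this in \eqref{eq:rate} yields $\underline I_i(x)\ge\lambda x-\Lambda_\pi(\lambda)$.

Conversely, express the right-hand side of \eqref{eq:mix} by \eqref{eq:dual}, with $\nu=\delta_\pi$ and $\alpha_j=w_{ij}$. As in the proof of \eqref{eq:attained}, homogeneity lets us keep at most one nonzero $y_j$ with $j\ge1$. Choose $u$ with $e_i\reach u$ and $u_j=w_{ij}$. The scenario $(\delta_\pi;u)$, with $y=y_0$ and $z_{1,j}=y_j/w_{ij}$, costs at most $I_\pi(y_0)+\sigma_j(y_j)/w_{ij}$, because $\underline h_j\le\sigma_j$.
\end{proof}

\end{document}
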